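\documentclass[10pt,reqno]{article}
\usepackage[letterpaper,hmargin=1in,top=1in,bottom=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\title{An Integral Test for the Edge of the Gaussian $\beta$ Corner Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
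\maketitle

\begin{abstract}
We determine which monotone curves are crossed infinitely often by the rescaled largest particle of the Gaussian $\beta$ corner process. For every $\beta>0$, and for excursions in either direction, the answer is an explicit test of Kolmogorov--Erd\H{o}s--Feller type. It refines the law of fractional logarithm to all orders. We also prove a Gumbel law for the running maximum. The proof combines the secular dynamics with loop equations in the presence of a hard wall. The loop equations also give the asymptotics of both tails of the largest particle, including the power prefactors.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} 60B20, 60F15, 60G70.

\smallskip
\noindent\textbf{Keywords.} Gaussian $\beta$ corner process, law of fractional logarithm, integral test, loop equations.

\section{Introduction and main results}
\subsection{Motivation}
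Let $x_1^{(n)}$ be the largest particle of the Gaussian $\beta$ ensemble of size $n$. By \cite{RRV},
\[
X_n:=n^{1/6}\bigl(x_1^{(n)}-2\sqrt n\bigr)
\]
converges in distribution to the Tracy--Widom $\beta$ law. When the ensembles are coupled as the corners of one infinite matrix, Kalai \cite{Kalai} asked for the almost sure behaviour of $(X_n)$. The answer at leading order is the law of fractional logarithm (LFL):
\begin{equation}\label{eq:LFL}
\limsup_{n\to\infty}\frac{X_n}{(\log n)^{2/3}}=\mathbf c_{\rm R}:=(2\beta)^{-2/3},\qquad
\liminf_{n\to\infty}\frac{X_n}{(\log n)^{1/3}}=-\mathbf c_{\rm L}:=-(8/\beta)^{1/3}.
\end{equation}
For the GUE, the first statement is due to Paquette and Zeitouni \cite{PZ}, and the second to Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK-LFL}. Wigner matrices were treated by Bao, Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{BCEHK}, and complex sample covariance matrices by Yang \cite{Yang}. The work closest to ours is that of Bao and Xu \cite{BX}, who proved \eqref{eq:LFL} for the Gaussian $\beta$ corner process and all $\beta>0$.

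For random walks, the final form of the law of the iterated logarithm is the test of Kolmogorov, Erd\H{o}s and Feller \cite{Erdos,Feller}. It decides, for every monotone curve, whether that curve is crossed infinitely often. By contrast, \eqref{eq:LFL} does not decide this even for the two curves that appear in it. We prove the corresponding test for the corner process. To our knowledge, neither the test nor a second order term in \eqref{eq:LFL} was known for any $\beta$, including the GUE.

\subsection{Main results}
Fix $\beta>0$. Let $\mu_{n,\beta}$ be the probability measure on $\{x_1>\dots>x_n\}$ with density
\[
Z_n^{-1}\,\Delta(x)^\beta e^{-\frac\beta4\sum_ix_i^2},\qquad \Delta(x):=\prod_{i<j}(x_i-x_j).
\]
\begin{defn}
The Gaussian $\beta$ corner process is the interlacing array $(x^{(n)})_{n\ge1}$ with the following law. The row $x^{(n)}$ has law $\mu_{n,\beta}$. Given this row and all higher ones, $x^{(n-1)}$ has the Dixon--Anderson density, proportional to $\Delta(y)\prod_{i,j}|y_i-x_j^{(n)}|^{\beta/2-1}$ on the set of $y$ interlacing with $x^{(n)}$.
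\end{defn}
For $\beta=1,2$ these are the eigenvalues of the nested GOE and GUE minors. For $t\ge0$ put
\[
\psi_+(t):=\frac{2\beta}3t^{3/2},\qquad \psi_-(t):=\frac\beta{24}t^3-\frac{\beta-2}{3\sqrt2}\,t^{3/2},\qquad \nu:=\frac{\beta+4/\beta-6}{16},
\]
and for $t>0$ define the excursion rates
\[
R_+(t):=t^{1-3\beta/4}e^{-\psi_+(t)},\qquad R_-(t):=t^{4+\nu}e^{-\psi_-(t)}.
\]

\begin{thm}[Integral test]\label{thm:test}
Let $\beta>0$, and let $(t_n)$ be a nondecreasing positive sequence tending to infinity. For either choice of sign,
\[
\P\bigl(\pm X_n\ge t_n\text{ for infinitely many }n\bigr)=
\begin{cases}0,&\text{if }\sum_n n^{-2/3}R_\pm(t_n)<\infty,\\[2pt]
1,&\text{if }\sum_n n^{-2/3}R_\pm(t_n)=\infty.\end{cases}
\]
By symmetry, the same test holds at the lower edge.
\end{thm}

This contains \eqref{eq:LFL} together with corrections of every order. We record the first ones. Write $X_n^\pm:=\max(\pm X_n,0)$.

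\begin{cor}[Second order LFL]\label{cor:second}
Almost surely,
\[
\limsup_{n\to\infty}\frac{\psi_+(X_n^+)-\frac13\log n}{\log\log n}=\frac53-\frac\beta2,\qquad
\limsup_{n\to\infty}\frac{\psi_-(X_n^-)-\frac13\log n}{\log\log n}=\frac{7+\nu}3.
\]
Moreover, $X_n\ge\mathbf c_{\rm R}(\log n)^{2/3}$ infinitely often if and only if $\beta\le10/3$, and $X_n\le-\mathbf c_{\rm L}(\log n)^{1/3}$ infinitely often if and only if $\beta\ge2$.
\end{cor}

The same estimates describe the running extrema. Set
\[
C_\beta:=\frac{\Gamma(1+\beta/2)}{\pi(4\beta)^{\beta/2}}.
\]

\begin{thm}[Running extrema]\label{thm:gumbel}
As $N\to\infty$,
\[
\psi_+\Bigl(\max_{n\le N}X_n^+\Bigr)-\frac13\log N-\Bigl(\frac23-\frac\beta2\Bigr)\log\frac{\log N}{2\beta}-\log(3C_\beta)
\]
converges in distribution to the Gumbel law, with distribution function $\exp(-e^{-x})$. The sequence $\psi_-(\max_{n\le N}X_n^-)-\frac13\log N-\frac{4+\nu}3\log\log N$ is tight.
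\end{thm}

A Gumbel law for the maximum of the Airy$_1$ process, which is a different process, was recently proved by Chen and Pu \cite{CP}. We do not obtain a limit law for the running minimum, because we find the rate of downward excursions only up to a constant factor. Such a factor does not affect Theorem~\ref{thm:test}.

\subsection{Proof ideas}
As in \cite{PZ,BCEHK,BX}, there are three inputs: tails, correlation and decorrelation. The LFL tolerates a loss of $N^{o(1)}$ in each of them. An integral test requires excursion probabilities up to a constant factor.

\paragraph{Secular dynamics.}
We use two known descriptions of the process; see \cite[Section 9]{NV}, \cite[(4.9)]{For} and \cite[Section 1.3]{BX}. Going up, $x^{(n+1)}$ consists of the roots of
\begin{equation}\label{eq:up}
z-g^{(n)}-\sum_{i=1}^n\frac{\xi_i^{(n)}}{z-x_i^{(n)}}=0.
\end{equation}
Here the innovations $g^{(n)}\sim\mathcal N(0,2/\beta)$ and $\xi_i^{(n)}\sim\mathrm{Gamma}(\beta/2,2/\beta)$ (shape and scale) are independent of each other and of the past. Going down, $x^{(n)}$ consists of the roots of $\sum_jw_j^{(n)}/(z-x_j^{(n+1)})$. The vector $w^{(n)}$ is $\mathrm{Dirichlet}(\beta/2,\dots,\beta/2)$ and is independent of the higher rows and weights.

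\paragraph{Short range correlation.}
Following \cite{BCEHK,BX}, we bound the increments of $X_n$ from below by means of \eqref{eq:up}, but we keep the drift. Near height $t$ the drift is at least about $-\sqrt t$, and an excursion lasts $N^{2/3}/t$ levels. Near height $-t$ the other particles are compressed behind the top one and push it out, and an excursion lasts $N^{2/3}/t^4$ levels. This explains the factors $t$ and $t^4$ by which $R_\pm$ exceed the tail probabilities. We pass from durations to hitting probabilities by comparing sojourn times, in the spirit of Berman \cite{Berman}. No upper bound on the increments is needed.

\paragraph{Long range decorrelation.}
We use the restart coupling and contraction argument of Bao and Xu \cite[Section 3]{BX}. Combined with the logarithmic rigidity of \cite{BMP}, it decouples levels at distance $N^{2/3}(\log N)^{O(1)}$.

\paragraph{Tails.}
The estimates of \cite{BBBK-Tails,BX} have a factor $1\pm\varepsilon$ in the exponent, which is too coarse here. We apply the moment method of Bourgade, Mody and Pain \cite{BMP} to the ensemble with a hard wall. We then expand the loop equations in $t^{-3/2}$, much as they are expanded in $1/n$ in \cite{BG}.

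\subsection{Notation}
Constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $\beta$ and on parameters declared fixed. We write $a\sim b$ if $a/b\to1$, and $\|\cdot\|_p$ for the $L^p$ norm. The $\sigma$-field $\cF_n$ is generated by the first $n$ rows. We denote by $f_n$ and $F_n$ the density and the distribution function of $X_n$. The measure $\mu_{n,\beta}$ is log-concave, so $f_n$ and $F_n$ are log-concave by Pr\'ekopa's theorem \cite{Prekopa}. Since $(X_n)$ is tight, it follows that
\begin{equation}\label{eq:exp}
\P(|X_n|\ge t)\le Ce^{-ct}\qquad\text{for all }n\ge1,\ t\ge0.
\end{equation}

\section{Proofs of the main results}
We state the three inputs and then deduce the main results from them.

\begin{pro}[Tail asymptotics]\label{prop:tails}
There is $C'_\beta\in(0,\infty)$ such that, as $n,t\to\infty$ with $t\le n^{1/20}$,
\begin{align}
f_n(t)&\sim C_\beta\,t^{1/2-3\beta/4}e^{-\psi_+(t)},&
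\P(X_n\ge t)&\sim\beta^{-1}C_\beta\,t^{-3\beta/4}e^{-\psi_+(t)},\label{eq:right}\\
F_n(-t)&\sim C'_\beta\,t^\nu e^{-\psi_-(t)},&
(\log F_n)'(-t)&\sim\beta t^2/8.\label{eq:left}
\end{align}
\end{pro}

For the Tracy--Widom $\beta$ law, these formulas were predicted by Borot and Nadal \cite{BN} and by Borot, Eynard, Majumdar and Nadal \cite{BEMN}. They are known for $\beta=1,2,4$; see \cite{DIK,BBD}. For general $\beta$, Dumaz and Vir\'ag \cite{DV} proved the right tail up to a factor $t^{o(1)}$. We do not identify $C'_\beta$.

\begin{pro}[Correlation estimate]\label{prop:cor}
Fix $K_0>1$. Let $N^{2/3}\le L\le N^{2/3}(\log N)^{K_0}$ and $J=[N,N+L]$. Uniformly in $L$, and in $t>0$ with $K_0^{-1}\le\psi_\pm(t)/\log N\le K_0$ for the relevant sign, as $N\to\infty$,
\begin{align}
\P\Bigl(\max_{n\in J}X_n\ge t\Bigr)&\sim C_\beta LN^{-2/3}R_+(t),\label{eq:hit+}\\
\P\Bigl(\min_{n\in J}X_n\le-t\Bigr)&\asymp LN^{-2/3}R_-(t).\label{eq:hit-}
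\end{align}
\end{pro}

The \emph{process restarted at level $N$} starts from an independent row $\widetilde x^{(N)}\sim\mu_{N,\beta}$ and evolves by \eqref{eq:up}, with the same innovations as the original process. It has the same law as $(x^{(n)})_{n\ge N}$. Let $\widetilde X_n$ be its rescaled top particle, and set $\alpha:=9+96/\beta$.

\begin{pro}[Decorrelation estimate]\label{prop:dec}
For every $D>0$, with probability $1-O(N^{-D})$,
\[
|X_n-\widetilde X_n|\le(\log N)^{-2}\qquad\text{for all }\ N+N^{2/3}(\log N)^\alpha\le n\le2N.
\]
\end{pro}

Propositions \ref{prop:dec}, \ref{prop:cor} and \ref{prop:tails} are proved in Sections \ref{sec:dec}, \ref{sec:cor} and \ref{sec:tails}, respectively. Section~\ref{sec:tails} does not use the other two. Note that, in the range of Proposition~\ref{prop:cor},
\begin{equation}\label{eq:stable}
R_\pm\bigl(t+O((\log N)^{-2})\bigr)\sim R_\pm(t).
\end{equation}

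\begin{proof}[Proof of Theorem \ref{thm:test}]
Fix a sign $\sigma$ and write $\psi=\psi_\sigma$, $R=R_\sigma$. For large arguments $\psi$ increases and $R$ decreases. For large $n$, define $\underline t_n$ and $\overline t_n$ by $\psi(\underline t_n)=\frac14\log n$ and $\psi(\overline t_n)=\log n$.

\textit{Step 1: Sequences with $\underline t_n\le t_n\le\overline t_n$ for large $n$.}
Starting from a large $N_0$, let
\[
N_{k+1}=N_k+\lceil N_k^{2/3}(\log N_k)^\alpha\rceil,\qquad J_k=[N_k,N_{k+1}].
\]
Consecutive blocks have asymptotically equal lengths. By monotonicity, the series in the theorem therefore converges if and only if
\begin{equation}\label{eq:blocksum}
\sum_k(\log N_k)^\alpha R(t_{N_k})<\infty.
\end{equation}
If \eqref{eq:blocksum} holds, then $\P(\max_{J_k}\sigma X_n\ge t_{N_k})$ is summable by Proposition~\ref{prop:cor}, and the first Borel--Cantelli lemma applies.

Suppose that \eqref{eq:blocksum} fails. Let $\widetilde X^{[k]}$ come from the process restarted at level $N_{k-1}$, with initial rows independent for different $k$. Put
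\[
H_k:=\Bigl\{\max_{n\in J_k}\sigma\widetilde X_n^{[k]}\ge t_{N_{k+1}}+(\log N_{k-1})^{-2}\Bigr\}.
\]
This event depends only on its own initial row and on the innovations with index in $[N_{k-1},N_{k+1})$. Hence the $H_k$ with $k$ of a given parity are independent. By Proposition~\ref{prop:cor} and \eqref{eq:stable}, $\sum_k\P(H_k)=\infty$. The sum thus diverges along one parity, and infinitely many $H_k$ occur almost surely. By Proposition~\ref{prop:dec} and the first Borel--Cantelli lemma, for all large $k$ the event $H_k$ implies $\sigma X_n\ge t_{N_{k+1}}\ge t_n$ for some $n\in J_k$.

\textit{Step 2: General sequences.}
Suppose that $t_n<\underline t_n$ for infinitely many $n$. For such $n$ we have $t_m\vee\underline t_m\le\underline t_n$ for all $m\in[n/2,n]$, and $n^{1/3}R(\underline t_n)=n^{1/12+o(1)}$. So the series diverges both for $(t_n)$ and for $(t_n\vee\underline t_n)$, and it suffices to treat the latter sequence. We may therefore assume $t_n\ge\underline t_n$ for large $n$. The series for $(\overline t_n)$ converges, so by Step 1 we have $\sigma X_n<\overline t_n$ eventually. Replacing $t_n$ by $t_n\wedge\overline t_n$ thus changes neither the convergence of the series nor the probability in question. Step 1 now applies.
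\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:second}]
If $\psi_\pm(t_n)=\frac13\log n+a\log\log n$, the terms of the two series are of order
\[
n^{-1}(\log n)^{2/3-\beta/2-a}\qquad\text{and}\qquad n^{-1}(\log n)^{(4+\nu)/3-a}.
\]
This gives the two upper limits. Taking $a=0$ gives the statement about $\mathbf c_{\rm R}$. For $t_n=\mathbf c_{\rm L}(\log n)^{1/3}$ the terms are of order
\[
n^{-1}(\log n)^{(4+\nu)/3}\exp\Bigl(\frac{2(\beta-2)}{3\sqrt\beta}\sqrt{\log n}\Bigr).
\]
They are summable exactly when $\beta<2$, since $\nu=-1/8$ at $\beta=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
Let $t=t(N)\to\infty$ satisfy $N^{1/3}R_\sigma(t)\asymp1$. The probability that $\sigma X_n\ge t$ for some $n\le N^{1/4}$ tends to zero, by \eqref{eq:exp} for $n\le t^{20}$ and by Proposition~\ref{prop:tails} for larger $n$.

Cut $[N^{1/4},N]$ alternately into gaps of length $\lceil n^{2/3}(\log n)^\alpha\rceil$ and blocks of length $\lceil n^{2/3}(\log n)^{\alpha+1}\rceil$, where $n$ is the left endpoint. By Proposition~\ref{prop:cor}, the probability of an exceedance in a gap, or in the last incomplete piece, tends to zero. On each block, replace $X$ by the process restarted at the beginning of the preceding gap. The resulting maxima are independent. By Propositions \ref{prop:cor} and \ref{prop:dec} and \eqref{eq:stable}, $\P(\max_{n\le N}\sigma X_n<t)$ lies, up to $o(1)$, between two products $\prod_k(1-p_k)$ with $\max_kp_k\to0$. In both products,
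\[
\sum_kp_k\sim3C_\beta N^{1/3}R_+(t)\quad\text{if }\sigma=+,\qquad \sum_kp_k\asymp N^{1/3}R_-(t)\quad\text{if }\sigma=-.
\]
Choose $t$ so that $\psi_\sigma(t)$ equals the centering in the theorem plus $x$. The first sum then tends to $e^{-x}$. The second lies between $ce^{-x}$ and $Ce^{-x}$ for large $N$, with $c,C$ independent of $x$.
\end{proof}

\section{Proof of the decorrelation estimate}\label{sec:dec}
The argument is that of \cite[Section 3]{BX}, with their parameter $K$ taken polylogarithmic. We include it for completeness.

\begin{proof}[Proof of Proposition \ref{prop:dec}]
Let $K=\lceil(\log N)^{24}\rceil$, $k_0=\lceil N^{2/3}(\log N)^\alpha\rceil$ and $e_i^{(n)}=x_i^{(n)}-\widetilde x_i^{(n)}$. Subtracting the two copies of \eqref{eq:up} gives
\[
e_j^{(n+1)}=\sum_i\frac{C_{ji}}{D_j}e_i^{(n)},\qquad
C_{ji}=\frac{\xi_i^{(n)}}{(x_j^{(n+1)}-x_i^{(n)})(\widetilde x_j^{(n+1)}-\widetilde x_i^{(n)})},\qquad D_j=1+\sum_iC_{ji}.
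\]
Interlacing gives $C_{ji}>0$, so $\|e^{(n)}\|_\infty$ is nonincreasing.

Let $q_i^{(r)}$ be the semicircle quantiles on $[-2\sqrt r,2\sqrt r]$, and let $\hat\imath=\min(i,r+1-i)$. By \cite[Corollaries 1.5 and 1.6]{BMP}, with probability $1-O(r^{-D})$ we have $|x_i^{(r)}-q_i^{(r)}|\le C(\log r)r^{-1/6}\hat\imath^{-1/3}$ for $\hat\imath\ge(\log r)^2$, and $|x_i^{(r)}|\le2\sqrt r+(\log r)^2r^{-1/6}$ for all $i$. Since the particles are ordered, it follows that with probability $1-O(N^{-D})$,
\begin{equation}\label{eq:rigid}
|x_i^{(r)}-q_i^{(r)}|+|\widetilde x_i^{(r)}-q_i^{(r)}|\le K^{1/6}N^{-1/6}\hat\imath^{-1/3}\qquad(N\le r\le2N,\ i\le r).
\end{equation}
With probability $1-O(Ne^{-cK})$, the sums of $\xi_i^{(n)}$ and of $\xi_{n+1-i}^{(n)}$ over $2K\le i<3K$ are at least $K/2$ for all $N\le n\le 2N$.

Let $p_n(z)=\prod_i(z-x_i^{(n)})$. The left side of \eqref{eq:up} equals $p_{n+1}/p_n$, and the downward weights are the residues of $p_n/p_{n+1}$. Hence
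\[
1/w_j^{(n)}=1+\sum_i\xi_i^{(n)}\bigl(x_j^{(n+1)}-x_i^{(n)}\bigr)^{-2},
\]
and $D_j\le(w_j^{(n)}\widetilde w_j^{(n)})^{-1/2}$ by Cauchy--Schwarz. The vectors $w^{(n)}$ are independent, and $w_j^{(n)}$ has law $\mathrm{Beta}(\beta/2,n\beta/2)$. So the probability that $w_j^{(n)}<N^{-1}K^{-4/\beta}$ for some $\hat\jmath\le K$ is at most $C/K$, independently over $n$. The same holds for $\widetilde w$. With probability $1-2^{k_0+1}(C/K)^{k_0/4}$, at least half of the first $k_0$ steps therefore satisfy $D_j\le NK^{4/\beta}$ for all $\hat\jmath\le K$.

Work on the intersection of these events, and consider such a step. Suppose that $|e_j^{(n+1)}|=\|e^{(n+1)}\|_\infty>2(NK)^{-1/6}$. Then $\hat\jmath<K$ by \eqref{eq:rigid}, and by symmetry we may assume $j<K$. For $2K\le i<3K$, \eqref{eq:rigid} gives
\[
|e_i^{(n)}|\le(NK)^{-1/6}\le\tfrac12\|e^{(n)}\|_\infty,\qquad C_{ji}\gtrsim N^{1/3}K^{-4/3}\xi_i^{(n)}.
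\]
Summing over these $i$, we obtain
\[
\|e^{(n+1)}\|_\infty\le\bigl(1-cN^{-2/3}K^{-1/3-4/\beta}\bigr)\|e^{(n)}\|_\infty.
\]
By the choice of $\alpha$, $k_0/2$ such contractions produce a factor $N^{-c}$. Since $\|e^{(N)}\|_\infty\le K^{1/6}N^{-1/6}$, we conclude that $\|e^{(n)}\|_\infty\le2(NK)^{-1/6}$ for all $n\ge N+k_0$.
\end{proof}

\section{Proof of the correlation estimate}\label{sec:cor}
At level $n$, set $\lambda_j=n^{1/6}(x_j^{(n)}-2\sqrt n)$, so that $\lambda_1=X_n$. These points have density proportional to $\Delta(\lambda)^\beta e^{-\beta\sum_jV(\lambda_j)}$, where $V(\lambda)=n^{1/3}\lambda+\frac14n^{-1/3}\lambda^2$. Put $\kappa=1-2/\beta$ and
\[
Y_n(\zeta):=V'(\zeta)-\sum_j\frac1{\zeta-\lambda_j},\qquad Q_n(\zeta):=\zeta+\tfrac14n^{-2/3}\zeta^2-\tfrac\kappa2n^{-1/3}.
\]
For $\eta=\im\zeta>0$ we have
\begin{equation}\label{eq:ward}
|Y_n'(\zeta)|\le\tfrac12n^{-1/3}+\sum_j|\zeta-\lambda_j|^{-2}=\im Y_n(\zeta)/\eta.
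\end{equation}
We need two facts about a single row. Both are proved in Section~\ref{sec:tails}.

\begin{lem}[Local law]\label{lem:local}
For $\eta=\im\zeta>0$ and integers $q\ge1$,
\[
\|Y_n(\zeta)^2-Q_n(\zeta)\|_{2q}\lesssim\sqrt{q|Q_n(\zeta)|}/\eta+q/\eta^2.
\]
\end{lem}

\begin{lem}[Compression at a wall]\label{lem:wall}
There are $t_0,\rho_0>0$ such that, for $t_0\le t\le n^{1/20}$ and $0<\ell\le\rho_0t$,
\[
\P\Bigl(-\re Y_n(-t+\ell e^{\ii\pi/4})<\frac t{3\sqrt\ell}\Bigm|X_n\le-t\Bigr)\le Ce^{-ct^2\ell}.
\]
\end{lem}

In this section all levels lie in $[N,N+2L]$. We call an event \emph{negligible} if its probability is $O(N^{-K_0-10})$. This is far smaller than $R_\pm(t)\ge N^{-K_0-1}$.

\subsection{A lower bound on the increments}
Let $\ell_0=N^{-1/20}$, and define the drift and the random walk
\[
b_k:=-Y_k(X_k+\ell_0)-\frac1{\ell_0},\qquad S_k:=N^{-1/3}\sum_{i=N}^{k-1}(\xi_1^{(i)}-1).
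\]

\begin{pro}\label{prop:incr}
Outside a negligible event, for all $m<n$,
\begin{equation}\label{eq:incr}
X_n-X_m\ge S_n-S_m+N^{-2/3}\sum_{k=m}^{n-1}b_k-N^{-1/5}.
\end{equation}
\end{pro}

\begin{proof}
Let $\mathcal G_k=\{|X_k|\le\log N,\ |Y_k(\ii\log N)|\le\log N\}\in\cF_k$. By Proposition~\ref{prop:tails}, and Lemma~\ref{lem:local} with $q=\lceil\log N\rceil$, all $\mathcal G_k$ hold outside a negligible event. Put $\zeta_0=X_k+\ell_0$. On $\mathcal G_k$ we have $|\ii\log N-\lambda_j|\lesssim\ell_0^{-1}(\log N)(\zeta_0-\lambda_j)$ for all $j$. Comparing $\zeta_0$ with $\ii\log N$ and using \eqref{eq:ward} gives
\begin{equation}\label{eq:crude}
|b_k|+\Bigl(\sum_j(\zeta_0-\lambda_j)^{-2}\Bigr)^{1/2}\le N^{1/15}.
\end{equation}
We omit the level superscript on the innovations. Let
\[
U_k=k^{-1/6}g+\sum_{j\ge2}\frac{\xi_j-1}{\zeta_0-\lambda_j}.
\]
Given $\cF_k$, this variable is centered and independent of $\xi_1$. On $\mathcal G_k$ its conditional $L^p$ norms are $O_p(N^{1/15})$. So we may also assume $|U_k|\le N^{1/10}$ and $\xi_1\le(\log N)^2$ for all $k$.

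By \eqref{eq:up}, the point $\zeta_*=k^{1/6}(x_1^{(k+1)}-2\sqrt k)>X_k$ solves
\[
\frac{\xi_1}{\zeta_*-X_k}=\Theta(\zeta_*),\qquad\Theta(\zeta):=2k^{1/3}+k^{-1/3}\zeta-k^{-1/6}g-\sum_{j\ge2}\frac{\xi_j}{\zeta-\lambda_j}.
\]
The function $\Theta$ increases on $(X_k,\infty)$, and $\Theta(\zeta_0)=k^{1/3}-b_k-U_k+\frac12k^{-1/3}\zeta_0\sim k^{1/3}$. Hence
\[
\zeta_*-X_k\ge\min\{\ell_0,\xi_1/\Theta(\zeta_0)\}=\xi_1/\Theta(\zeta_0).
\]
Also $X_{k+1}=(1+1/k)^{1/6}(\zeta_*-k^{-1/3}+O(k^{-4/3}))$. Using $(1-x)^{-1}\ge1+x$ for $x<1$, we get
\[
X_{k+1}-X_k\ge k^{-1/3}(\xi_1-1)+k^{-2/3}\xi_1(b_k+U_k)-CN^{-1}(\log N)^3.
\]
The variables
\[
\one_{\mathcal G_k}\Bigl[(k^{-1/3}-N^{-1/3})(\xi_1-1)+k^{-2/3}\bigl(\xi_1(b_k+U_k)-b_k\bigr)\Bigr]
\]
are martingale differences with $L^p$ norms $O_p(N^{-2/3+1/15})$. By the inequalities of Burkholder and Doob with large $p$, all their partial sums are at most $N^{-1/4}$ in absolute value outside a negligible event. By \eqref{eq:crude}, replacing $k^{-2/3}b_k$ by $N^{-2/3}b_k$ costs $O(N^{-1/4})$ in total. Summing over $k$ proves \eqref{eq:incr}.
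\end{proof}

A term by term comparison shows that
\begin{equation}\label{eq:compare}
b_k\ge-\re Y_k(\zeta)-|\zeta-X_k|^{-1}\qquad\text{whenever }\re\zeta\ge X_k+\ell_0.
\end{equation}
Let $a\asymp(\log N)^{2/3}$ be deterministic. Apply Lemma~\ref{lem:local} with $\zeta=a+2+\ii a^{3/4}$ and $q=\lceil\log N\rceil$. By Markov's inequality, $|Y_k(\zeta)|^2\le a+C\sqrt a$ for all $k$ outside a negligible event. Then \eqref{eq:compare} gives
\begin{equation}\label{eq:drift}
b_k\ge-\sqrt a-C\qquad\text{for all $k$ with }X_k\le a+1.
\end{equation}
Take $a$ to be a large multiple of $(\log N)^{2/3}$ and use \eqref{eq:right}. Outside a negligible event, we obtain
\begin{equation}\label{eq:driftall}
b_k\ge-C(\log N)^{1/3}\qquad\text{for all }k.
\end{equation}

\subsection{Upward excursions}
\begin{proof}[Proof of \eqref{eq:hit+}]
Here $t\asymp(\log N)^{2/3}$. Put $Z_k=\sqrt t(X_k-t)$, $\delta=tN^{-2/3}$ and $p=\P(X_N\ge t)$. We must show that $\P(\max_JZ_k\ge0)\sim\beta L\delta p$. By \eqref{eq:right}, $\P(Z_k\ge0)\sim p$, and the density of $Z_k$ at $z$ is asymptotic to $\beta pe^{-\beta z}$, uniformly in $k$ and $|z|\le t^{1/4}$.

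Let $T_k=\sqrt t\,S_k-(1+Ct^{-1/2})\delta(k-N)$. We use \eqref{eq:incr}, together with \eqref{eq:drift} for $a=t$, and \eqref{eq:driftall} for the first step. Outside a negligible event, this gives
\begin{equation}\label{eq:Zup}
Z_n\ge Z_m+T_n-T_m-N^{-1/6}\qquad\text{whenever }Z_k\le\sqrt t\text{ for all }m<k<n.
\end{equation}
The walk $(T_{m+j}-T_m)_{j\ge0}$ is independent of $\cF_m$. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, it can be coupled to within $N^{-1/6}$, outside a negligible event, with
\[
\widetilde W_s=\sqrt{2/\beta}\,W_s-(1+Ct^{-1/2})s,\qquad s=\delta j,
\]
where $W$ is a standard Brownian motion.

\textit{Upper bound.} Fix $M>0$, and let $\tau$ be the first $k\ge N$ with $Z_k\ge0$. Suppose that $\tau\in J$, that the oscillation of $T$ on $[\tau,\tau+M/\delta]$ is less than $\sqrt t/2$, and that $T_{\tau+j}-T_\tau\ge N^{-1/6}$ for some $1\le j\le M/\delta$. Then $Z_{\tau+j}\ge0$. Indeed, apply \eqref{eq:Zup} from the last $m\in[\tau,\tau+j)$ with $Z_m>\sqrt t$, or from $m=\tau$ if there is none.

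Now compute the expected number of $k\in[N,N+L+M/\delta]$ with $Z_k\ge0$. Since $M/\delta=o(L)$, the strong Markov property gives
\[
(1+o(1))Lp\ge\P(\tau\in J)\,\delta^{-1}\Bigl(\int_0^M\P\bigl(\sqrt{2/\beta}\,W_s>s\bigr)\dd s-o(1)\Bigr).
\]
The integral tends to $1/\beta$ as $M\to\infty$.

\textit{Lower bound.} Now take $M=t^{1/4}$. Place in $J$ consecutive intervals $[m,m+\lfloor M/\delta\rfloor]$; there are $(1+o(1))L\delta/M$ of them. For each one let
\[
H_m=\Bigl\{-M\le Z_m\le-\sqrt M,\quad Z_m+\max_{j\le M/\delta}(T_{m+j}-T_m)\ge N^{-1/6}\Bigr\}.
\]
On $H_m$, outside a negligible event, \eqref{eq:Zup} forces $Z$ to reach $[0,\infty)$ within the interval.

We have $\P(\sup_s\widetilde W_s\ge z)=e^{-\beta(1+Ct^{-1/2})z}$. Conditioned on this event, $\widetilde W$ has the opposite drift until it reaches $z$. So $\P(\max_{s\le M}\widetilde W_s\ge z)\sim e^{-\beta z}$ uniformly for $0\le z\le(1-\varepsilon)M$, for each fixed $\varepsilon>0$. Integrating against the density of $Z_m$, we obtain
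\[
\P(H_m)\ge(1-o(1))\beta Mp,\qquad \P(H_m\mid\cF_m)\le Ce^{-\beta\sqrt M}.
\]
The events for earlier intervals belong to $\cF_m$. Also $L\delta e^{-\beta\sqrt M}\to0$, because $L\delta$ is at most a power of $\log N$. Bonferroni's inequality now gives $\P(\bigcup_mH_m)\ge(1-o(1))\beta L\delta p$.
\end{proof}

\subsection{Downward excursions}
\begin{proof}[Proof of \eqref{eq:hit-}]
Here $t\asymp(\log N)^{1/3}$. Put $Z_k=t^2(X_k+t)$, $\delta=t^4N^{-2/3}$, $T_k=t^2S_k$ and $p=F_N(-t)$. We must show that $\P(\min_JZ_k\le0)\asymp L\delta p$. By \eqref{eq:left} and log-concavity, $\P(Z_k\le0)\sim p$ and
\begin{equation}\label{eq:Ztail}
\P(Z_k\le z)\le2pe^{\gamma_kz}\quad(z\in\mathbb R),\qquad\text{with }\gamma_k\in[\beta/9,\beta/7].
\end{equation}
By \eqref{eq:incr} and \eqref{eq:driftall}, outside a negligible event,
\begin{equation}\label{eq:Zdown}
Z_n\ge Z_m+T_n-T_m+\delta\sum_{k=m}^{n-1}t^{-2}b_k-1,\qquad t^{-2}b_k\ge-1.
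\end{equation}
The increments of $T$ are $\sqrt\delta(\xi_1^{(k)}-1)$, so
\begin{equation}\label{eq:mgf}
\E e^{-u(T_{k+1}-T_k)}\le e^{u^2\delta/\beta}\qquad(u\ge0).
\end{equation}

\textit{Upper bound.} Let $I=[m,m+1/\delta]$. By \eqref{eq:Zdown}, $\min_IZ\le0$ implies $Z_m\le2-\min_{n\in I}(T_n-T_m)$. The right side is independent of $Z_m$. By \eqref{eq:mgf} and Doob's inequality, it has bounded exponential moments. So \eqref{eq:Ztail} gives $\P(\min_IZ\le0)\lesssim p$, and $O(L\delta)$ such intervals cover $J$.

\textit{Lower bound.} For $m<n$ put $s=\delta(n-m)$ and $j=\min(\sqrt s,t)$. We claim that
\begin{equation}\label{eq:pair}
\P(Z_m\le0,\ Z_n\le0)\lesssim p\bigl(se^{-cj}+e^{-c\sqrt j}\bigr).
\end{equation}
We may assume that $j$ exceeds a large constant. Let $a=\varepsilon j$ with a small fixed $\varepsilon>0$, and let $\mu=1/(4\sqrt j)$. Call a level $k$ \emph{bad} if $Z_k\le a$ and $t^{-2}b_k<\mu$.

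Apply Lemma~\ref{lem:wall} with $t'=t-a/t^2\sim t$ in place of $t$, and with $\ell=j/t^2$. By \eqref{eq:compare}, given $Z_k\le a$, with probability at least $1-Ce^{-cj}$ we have
\[
t^{-2}b_k\ge\frac{t'}{3t\sqrt j}-\frac1j\ge\mu.
\]
By \eqref{eq:Ztail}, and since $\varepsilon$ is small, each level is bad with probability $O(pe^{-cj})$. By Markov's inequality, there are more than $1/\delta$ bad levels in $[m,n)$ with probability $O(spe^{-cj})$.

Suppose there are at most $1/\delta$ bad levels, and let $\widetilde T_k=T_k+\mu\delta k$. Then \eqref{eq:Zdown} gives
\[
Z_n\ge Z_k+\widetilde T_n-\widetilde T_k-4\qquad\text{whenever $m\le k<n$ and }Z_i\le a\text{ for all }k<i<n.
\]
Take $k$ to be the last level in $[m,n)$ with $Z_k>a$, or $k=m$ if there is none. We see that $Z_n\le0$ implies one of the events
\[
E_1=\Bigl\{\min_{m\le k<n}(\widetilde T_n-\widetilde T_k)\le4-a\Bigr\},\qquad E_2=\{Z_m+\widetilde T_n-\widetilde T_m\le4\}.
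\]
Let $u=\beta\mu/2$, so that $u\le\beta/18$. By \eqref{eq:mgf}, $\E e^{-u(\widetilde T_{k+1}-\widetilde T_k)}\le e^{-\beta\mu^2\delta/4}$. The event $E_1$ is independent of $Z_m$. The maximal inequality for the walk read backwards from $n$ gives $\P(E_1)\le e^{-u(a-4)}\lesssim e^{-c\sqrt j}$. For $E_2$, \eqref{eq:Ztail} gives
\[
\P(Z_m\le0,\ E_2)\lesssim e^{-\beta\mu^2s/4}\,\E\bigl[e^{-uZ_m}\one_{Z_m\le0}\bigr]\lesssim pe^{-cs/j}\le pe^{-cj}.
\]
Negligible events are absorbed in these bounds, so \eqref{eq:pair} follows.

Summing \eqref{eq:pair} over $n\in J$ with $n\ge m$ gives at most
\[
Cp\delta^{-1}\bigl(1+(L\delta)^2e^{-c\sqrt t}\bigr)\lesssim p/\delta.
\]
Thus $\Xi=\sum_{k\in J}\one_{Z_k\le0}$ satisfies $\E\Xi\asymp Lp$ and $\E\Xi^2\lesssim Lp/\delta$. Therefore $\P(\Xi>0)\ge(\E\Xi)^2/\E\Xi^2\gtrsim L\delta p$.
\end{proof}

\section{Proof of the tail estimates}\label{sec:tails}
In this section $n$ is large, and we write $Y=Y_n$, $Q=Q_n$.

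\subsection{Loop equations}
Consider $m$ ordered particles below a wall $A\le\infty$, with density $\mathcal Z(A)^{-1}\Delta(\lambda)^\beta e^{-\beta\sum_jV(\lambda_j)}$. For a smooth function $v$ put
\[
\cL_v=\sum_iv'(\lambda_i)+\frac\beta2\sum_{i\ne j}\frac{v(\lambda_i)-v(\lambda_j)}{\lambda_i-\lambda_j}-\beta\sum_iV'(\lambda_i)v(\lambda_i).
\]
Let $v$ and an observable $\Phi$ be bounded, with bounded derivatives. The density vanishes at collisions, so the divergence theorem gives
\begin{align}
\E\Bigl[\Phi\cL_v+\sum_jv(\lambda_j)\partial_j\Phi\Bigr]&=0&&\text{if $A=\infty$ or $v(A)=0$},\label{eq:ibp1}\\
\E\cL_v&=v(A)\,\partial_A\log\mathcal Z(A)&&\text{if }A<\infty.\label{eq:ibp2}
\end{align}
For $v_\zeta(\lambda)=1/(\zeta-\lambda)$, with $Y$ formed from these $m$ particles, a direct computation gives
\begin{equation}\label{eq:loop}
\tfrac2\beta\cL_{v_\zeta}=Y(\zeta)^2-\kappa Y'(\zeta)-Q(\zeta)-(n-m)n^{-1/3}.
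\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:local}]
We follow \cite{BMP}. Let $r=Y(\zeta)^2-Q(\zeta)$, and apply \eqref{eq:ibp1} with $v=v_\zeta$ and $\Phi=r^{q-1}\bar r^{\,q}$. By \eqref{eq:ward}, we have $|Y'|\le|Y|/\eta$ and $\sum_j|v(\lambda_j)\partial_jr|\le2|Y|^2/\eta^2$. Also $|Y|^2\le|r|+|Q|$. With $x=\|r\|_{2q}$, H\"older's inequality gives
\[
x^2\lesssim x(x+|Q|)^{1/2}/\eta+q(x+|Q|)/\eta^2.
\]
Hence $x^2\lesssim q(x+|Q|)/\eta^2$, which implies the claim.
\end{proof}
The same proof applies to $m=n-1$ particles, with $Q+n^{-1/3}$ in place of $Q$.

\subsection{The left tail}
Let $t_0\le t\le n^{1/20}$ with $t_0$ large. Throughout this subsection, probabilities, expectations and norms are conditional on $X_n\le-t$. Rescale by
\[
h=t^{-3/2},\qquad u_j=1+\lambda_j/t\le0,\qquad y(u)=t^{-1/2}Y(-t+tu).
\]
Thus $y(u)$ is an affine function minus $h\sum_j(u-u_j)^{-1}$, and it is analytic off $(-\infty,0]$. Put
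\[
\Sigma(u)=\tfrac12n^{-1/3}t^{1/2}+h\sum_j|u-u_j|^{-2},\qquad M=|y(\ii)|.
\]
Then $|y'|\le\Sigma$, and $\Sigma(u)=\im y(u)/\im u$ for nonreal $u$. On compact subsets of $\mathbb C\setminus(-\infty,0]$ we have $|u-u_j|\asymp|\ii-u_j|$, and hence $|y|+\Sigma\lesssim M$ there.

By \cite[Theorem 1.5(i)]{BBBK-Tails}, $F_n(-t)\ge e^{-Ct^3}$ in our range of $t$, for every $\beta>0$. So conditioning increases $L^{2\lceil t^3\rceil}$ norms by at most a constant factor. Lemma~\ref{lem:local} at $\zeta=-t+\ii t$ therefore gives
\begin{equation}\label{eq:M}
\|M^2\|_{2q}\le C\qquad(1\le q\le t^3).
\end{equation}

For $\re u>0$ and $|u|\le1$, define $\phi_u(x)=u/(u-x)$ and
\[
G(u)=u\bigl(y(u)^2-u+1\bigr),\qquad \cE(u)=G(u)-\kappa huy'(u)+u\Bigl(u-1-\frac{Q(-t+tu)}t\Bigr).
\]
The last term of $\cE$ is deterministic and is $O(n^{-1/3})=O(h^3)$. Note that $\phi_u(0)=1$ and that $|\phi_u|\le1$ on $(-\infty,0]$. In the new variables, \eqref{eq:ibp1}--\eqref{eq:loop} read
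\begin{align}
\E\cE(u)&=\Pi:=\frac2{\beta t^2}(\log F_n)'(-t),\label{eq:L1}\\
\E\bigl[\Phi\,(\cE(u)-\cE(\tfrac12))\bigr]&=-\frac{2h^2}\beta\,\E\sum_j(\phi_u-\phi_{1/2})(u_j)\,\partial_{u_j}\Phi.\label{eq:L2}
\end{align}
Let $r(u)=G(u)-G(\frac12)$, and take $\Phi=r^{q-1}\bar r^{\,q}$ in \eqref{eq:L2}. We have $\partial_{u_j}G(u)=-2huy(u)/(u-u_j)^2$. H\"older's inequality and \eqref{eq:M} then give, for $q\le t^3$,
\begin{equation}\label{eq:mom}
\|r\|_{2q}^2\lesssim h\|r\|_{2q}\bigl(1+\|u\Sigma(u)\|_{2q}\bigr)+qh^2\bigl(1+\|uy(u)\Sigma(u)\|_{2q}\bigr).
\end{equation}

We now compare $y$ with $y_0(u)=(u-\frac12)/\sqrt u$. Let $d=y-y_0$ and $\cD=\{|u-\frac12|\le\frac14\}$.

\begin{lem}\label{lem:stab}
For every $\varepsilon>0$ there is $c>0$ such that $\P(\sup_\cD|d|>\varepsilon)\lesssim e^{-ct^3}$. Moreover, $\|\sup_\cD|d|\|_3\lesssim h$.
\end{lem}

\begin{proof}
On the circle $|u-\frac12|=\frac13$, \eqref{eq:M} and \eqref{eq:mom} give $\|r(u)\|_{2q}\lesssim\sqrt q\,h$. By Cauchy's formula,
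\begin{equation}\label{eq:supr}
\Bigl\|\sup_\cD|r|\Bigr\|_{2q}\lesssim\sqrt q\,h\qquad(q\le t^3).
\end{equation}
Take $q$ proportional to $t^3$. For a constant $M_0$ and any fixed $\varepsilon'>0$, we find that $M\le M_0$ and $\sup_\cD|r|\le\varepsilon'$ outside an event of probability $O(e^{-ct^3})$.

We claim that these two inequalities imply $\sup_\cD|d|\le\varepsilon$ if $\varepsilon'$ is small enough. Otherwise, Montel's theorem yields a limit function $y\ne y_0$, analytic off $(-\infty,0]$, with $\im y\ge0$ in the upper half-plane and with $G$ equal to a constant $c_0$. Then $uy^2=u^2-u+c_0$. The two roots of the right side sum to $1$, so one of them has positive real part. That root is a zero of $y^2$, so it is double. Hence $c_0=\frac14$ and $y=\pm y_0$. The sign of $\im y$ forces $y=y_0$, a contradiction. This proves the first assertion.

For the second, note that
\begin{equation}\label{eq:Gd}
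G(u)=\tfrac14+2uy_0(u)d(u)+ud(u)^2,\qquad y_0(\tfrac12)=0.
\end{equation}
Since $|uy_0|\ge c$ on $\partial\cD$, the maximum principle gives $\sup_\cD|d|\lesssim\sup_\cD|r|+\sup_\cD|d|^2$. When $\sup_\cD|d|$ is small, it is therefore $O(\sup_\cD|r|)$, and \eqref{eq:supr} applies. The remaining event has probability $O(e^{-ct^3})$, and on it we use $\sup_\cD|d|\lesssim1+M$ and \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wall}]
Let $\rho=\ell/t$ and $u=\rho e^{\ii\pi/4}$. Then $|u|\Sigma(u)\le\sqrt2|y(u)|$ and $\rho|y(u)|^2\le|r(u)|+C(1+M^2)$. So \eqref{eq:mom} yields
\[
\|r(u)\|_{2q}^2\lesssim qh^2\rho^{-1}\bigl(1+\|r(u)\|_{2q}\bigr).
\]
Fix a small $\varepsilon>0$ and take $q=\lfloor c\rho t^3\rfloor$ with $c$ small; if $q=0$ there is nothing to prove. By Markov's inequality, Lemma~\ref{lem:stab} and \eqref{eq:Gd}, outside an event of probability $O(e^{-c\rho t^3})$ we have $|r(u)|+|G(\frac12)-\frac14|\le\varepsilon$. Then $uy(u)^2=\frac14+O(\varepsilon+\rho)$. Since $\im y(u)>0$, this means
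\[
y(u)=-\frac{e^{-\ii\pi/8}}{2\sqrt\rho}\bigl(1+O(\varepsilon+\rho)\bigr).
\]
For small $\varepsilon$ and $\rho_0$ we get $-\re y(u)\ge1/(3\sqrt\rho)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of \eqref{eq:left}]
We expand $\Pi$ to second order in $h$. The error terms below are analytic in $u$ and are bounded as stated on $|u-\frac12|\le\frac18$. By Cauchy's formula they can be differentiated at $\frac12$. At that point,
\[
y_0'=\sqrt2,\qquad y_0''=-2\sqrt2,\qquad y_0'''=9\sqrt2.
\]

By \eqref{eq:L1}, $\E\cE(u)=\E\cE(\frac12)$. With \eqref{eq:Gd} and Lemma~\ref{lem:stab}, this gives
\[
2uy_0(u)\,\E d(u)=\kappa h\Bigl(uy_0'(u)-\frac1{\sqrt2}\Bigr)+O(h^2)=\kappa h\frac{(\sqrt u-1/\sqrt2)^2}{2\sqrt u}+O(h^2).
\]
Divide by $2uy_0$ on the circle $|u-\frac12|=\frac18$ and use the maximum principle. We obtain
\[
\E d(u)=\frac{\kappa h}{4u}\,\frac{\sqrt u-1/\sqrt2}{\sqrt u+1/\sqrt2}+O(h^2).
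\]
In particular $\E d(\frac12)=O(h^2)$ and $\E d'(\frac12)=\kappa h/4+O(h^2)$.

Next take $\Phi=d(\frac12)$ in \eqref{eq:L2}. Using $\E d(\frac12)=O(h^2)$ and Lemma~\ref{lem:stab}, we get
\[
2uy_0(u)\,\E\bigl[d(\tfrac12)d(u)\bigr]=\frac{2h^2}\beta\,\E\Bigl[h\sum_j\frac{(\phi_u-\phi_{1/2})(u_j)}{(\frac12-u_j)^2}\Bigr]+O(h^3).
\]
Differentiate at $u=\frac12$, noting that $\partial_u\phi_u(x)=(u-x)^{-1}-u(u-x)^{-2}$. This gives
\[
\sqrt2\,\E d(\tfrac12)^2=\frac{2h^2}\beta\,\E\Bigl[-\frac12y''(\tfrac12)-\frac1{12}y'''(\tfrac12)\Bigr]+O(h^3)=\frac{\sqrt2\,h^2}{2\beta}+O(h^3).
\]
Now \eqref{eq:L1} at $u=\frac12$ becomes
\[
\Pi=\frac14+\frac12\E d(\tfrac12)^2-\frac{\kappa h}2\bigl(\sqrt2+\E d'(\tfrac12)\bigr)+O(h^3)
=\frac14-\frac{\kappa h}{\sqrt2}+\Bigl(\frac1{4\beta}-\frac{\kappa^2}8\Bigr)h^2+O(h^3).
\]
Equivalently,
\[
(\log F_n)'(-t)=\psi_-'(t)-\nu/t+O(t^{-5/2}).
\]
This proves the second statement in \eqref{eq:left}. It also shows that $\log F_n(-t)+\psi_-(t)-\nu\log t$ varies by $O(t_1^{-3/2})$ on $[t_1,n^{1/20}]$, for any $t_1\ge t_0$. If $-t_1$ is a fixed continuity point of the Tracy--Widom $\beta$ law, its value at $t_1$ converges as $n\to\infty$. The limit is finite because $F_n(-t_1)\ge e^{-Ct_1^3}$. Letting $t_1\to\infty$ shows that the expression has a finite limit as $n,t\to\infty$. This limit is $\log C'_\beta$.
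\end{proof}

\subsection{The right tail}
Let $B\ge t_0$ be arbitrary and let $A\in[2B,4B]$. All constants below are uniform in $n$ and $B$. The zeros of $Q$ are $A_0=O(n^{-1/3})$ and a negative number. So on the disc $|\zeta-3B|\le\frac74B$ we have
\[
|Q(\zeta)|\asymp Q(B)\gtrsim\max(B,n^{-2/3}B^2).
\]
We first carry the local law to the real axis.

\begin{lem}\label{lem:real}
Take $m\in\{n-1,n\}$ particles with potential $V$, conditioned to lie below $B$. Then
\begin{equation}\label{eq:real}
\|Y(A)-\sqrt Q(A)\|_2\lesssim B^{-1},\qquad\|Y'(A)-(\sqrt Q)'(A)\|_2\lesssim B^{-2}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:exp}, the conditioning event has probability at least $\frac12$. On it, $Y^2-Q$ is analytic in the disc above. Apply Cauchy's formula to the product of $Y^2-Q$ with $(1-(\zeta-3B)^2/(\frac74B)^2)^2$. This weight is $O((\im\zeta)^2/B^2)$ on the boundary circle. It is bounded away from zero on $\cD'=\{|\zeta-3B|\le\frac32B\}$. Lemma~\ref{lem:local}, its version for $m=n-1$, and the bound $n^{-1/3}\lesssim\sqrt{Q(B)}/B$ therefore give
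\[
\|\Omega\|_2\lesssim\sqrt{Q(B)}/B,\qquad\text{where }\Omega:=\sup_{\cD'}|Y^2-Q|.
\]
If $\Omega\le cQ(B)$, then $Y=\pm\sqrt Q\,(1+O(\Omega/Q(B)))$ on $\cD'$, with one sign throughout. The sign is $+$, because at $3B+\ii B$ we have $\im Y>0$ and $\im\sqrt Q\gtrsim\sqrt{Q(B)}$. If $\Omega>cQ(B)$, then $|Y|+|\sqrt Q|\lesssim\sqrt\Omega$. In both cases $\sup_{\cD'}|Y-\sqrt Q|\lesssim\Omega/\sqrt{Q(B)}$. This gives the first bound, and Cauchy's estimate gives the second.
\end{proof}

\begin{proof}[Proof of \eqref{eq:right}]
Let $\P_{A,B}$ be the law of $(\lambda_2,\dots,\lambda_n)$ given $\lambda_1=A$ and $\lambda_2\le B$. Put
\[
f(A,B)=f_n(A)\,\P(\lambda_2\le B\mid\lambda_1=A),\qquad Y_*(\zeta)=V'(\zeta)-\sum_{j\ge2}\frac1{\zeta-\lambda_j}.
\]
Differentiating the joint density gives
\begin{equation}\label{eq:dA}
\partial_A\log f(A,B)=-\beta\,\E_{A,B}Y_*(A).
\end{equation}

\textit{Step 1: Stochastic comparison.}
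The densities considered here satisfy $\rho(x\vee x')\rho(x\wedge x')\ge\rho(x)\rho(x')$. Indeed, each pair factor $(x_i-x_j)_+^\beta$ does, and one-body factors do not affect the inequality. Such laws are positively associated \cite{KR}. Hence multiplying the density by a coordinatewise decreasing function makes the law stochastically smaller.

The law $\P_{A,B}$ is obtained from that of $n-1$ particles conditioned to lie below $B$ by the decreasing factor $\prod_j(A-\lambda_j)^\beta$. So it is stochastically smaller than that law. On the other hand, the law of $(\lambda_2,\dots,\lambda_n)$ given $\lambda_1\le B$ is a mixture of the laws given $\lambda_1=A'$, with $A'\le B$. Each of these is obtained from $\P_{A,B}$ by the decreasing factor $\prod_j((A'-\lambda_j)_+/(A-\lambda_j))^\beta$. So $\P_{A,B}$ is stochastically larger than this mixture.

Both $Y_*(A)$ and $Y_*'(A)$ are monotone in the particles. Removing a particle $\lambda_1\le B$ changes $Y(A)$ by at most $B^{-1}$ and $Y'(A)$ by at most $B^{-2}$. Apply the two comparisons separately to the positive and negative parts of the errors in Lemma~\ref{lem:real}. It follows that \eqref{eq:real} holds for $Y_*$ under $\P_{A,B}$.

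The first comparison, without the wall, and \eqref{eq:exp} also give
\[
1-Ce^{-cB}\le f(A,B)/f_n(A)\le1.
\]
By Pr\'ekopa's theorem, $f(A,\cdot)$ is log-concave. Therefore
\[
0\le\partial_B\log f(A,B)\le\log\frac{f(A,B)}{f(A,B-1)}\lesssim e^{-cB}.
\]

\textit{Step 2: The loop equation.}
Apply \eqref{eq:ibp2} to $\P_{A,B}$, with the wall at $B$ and $v=v_A$. The factor $\prod_j(A-\lambda_j)^\beta$ adds $-2\sum_{j\ge2}(A-\lambda_j)^{-2}=-2Y_*'(A)+n^{-1/3}$ to \eqref{eq:loop}. Thus
\[
\E_{A,B}\bigl[Y_*(A)^2-(\kappa+2)Y_*'(A)\bigr]=Q(A)+O(e^{-cB}).
\]
Expanding around $\sqrt Q$ by means of Step 1 gives
\[
\E_{A,B}Y_*(A)=\sqrt{Q(A)}+\frac{\kappa+2}4\,\frac{Q'(A)}{Q(A)}+O(B^{-5/2}).
\]
Insert this in \eqref{eq:dA} and integrate. We find that
\[
\Psi_n(A):=\log f_n(A)+\beta\int_{A_0}^A\sqrt Q+\frac{3\beta-2}4\log Q(A)
\]
varies by $O(B^{-3/2})$ on $[2B,4B]$. Summing over dyadic scales gives $\Psi_n(A)=\Psi_n(\infty)+O(A^{-3/2})$.

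\textit{Step 3: The constant.}
Put $\theta=\beta/2$, $n'=n+\kappa/2$ and $x=2\sqrt n+n^{-1/6}A$, so that $Q(A)=n^{-1/3}(x^2/4-n')$. As $A\to\infty$ with $n$ fixed,
\[
f_n(A)\sim n^{-1/6}\frac{Z_{n-1}}{Z_n}x^{\beta(n-1)}e^{-\beta x^2/4},\qquad
\int_{A_0}^A\sqrt Q=\frac{x^2}4-\frac{n'}2-n'\log\frac x{\sqrt{n'}}+o(1).
\]
Hence
\[
e^{\Psi_n(\infty)}=n^{-1/6}\frac{Z_{n-1}}{Z_n}\Bigl(\frac{n'}e\Bigr)^{\theta n'}(4n^{1/3})^{-(3\theta-1)/2}.
\]
Mehta's integral \cite{For} gives $Z_n/Z_{n-1}=\sqrt{2\pi}\,\theta^{-1/2-\theta(n-1)}\Gamma(n\theta)/\Gamma(\theta)$. By Stirling's formula,
\[
\lim_{n\to\infty}e^{\Psi_n(\infty)}=\frac{\Gamma(1+\theta)}{\pi(8\theta)^\theta}=C_\beta.
\]
For $A\to\infty$ with $A\le2n^{1/20}$ we have $Q(A)\sim A$ and $\int_{A_0}^A\sqrt Q=\frac23A^{3/2}+o(1)$. This proves the asymptotics of $f_n$ in that range. The asymptotics of $\P(X_n\ge t)$ follow by integrating over $[t,2t]$, since log-concavity makes the integral beyond $2t$ of smaller order.
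\end{proof}

\end{document}
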